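\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\supp{\operatorname{supp}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Ham{\operatorname{Ham}}
\newcommand\id{\mathrm{id}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cX{\mathcal{X}}

\begin{document}

\title{Monodromy and the Hofer norm of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hofer's norm is unbounded on commutators of Hamiltonian diffeomorphisms for every polarized Calabi--Yau manifold with a maximal degeneration, and for every polarized hyperk\"ahler manifold with $b_2\ge 6$. Both statements follow from a criterion for semipositive projective manifolds which involves only the action of monodromy on homology. This answers a question of McDuff and Polterovich for these manifolds, with a lower bound of the optimal linear order.
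\end{abstract}

\maketitle

\section{Introduction and results}

D. McDuff and L. Polterovich asked whether Hofer's norm can be bounded on the set of commutators in the Hamiltonian group of a closed symplectic manifold. Khanevsky \cite{Kh} showed that it is unbounded for surfaces of positive genus and for certain products with such surfaces. Related constructions give free subgroups in asymptotic cones of Hamiltonian groups, for surfaces \cite{AG,Ch} and for a class of higher-dimensional manifolds \cite{Wa}. Recently Polterovich and Shelukhin \cite{PS} treated the sphere by means of braids, which settles the question in dimension two.

In this paper we obtain large commutators from algebraic geometry. The argument makes no use of the fundamental group or of Lagrangian submanifolds, and no Floer differential has to be computed.

Let $\Pi$ be a projective manifold with a K\"ahler form $\omega$, for example a projective space, and let $D\subset\CC$ be a disc. A \emph{degeneration} is an irreducible closed analytic subset $\cX\subset\Pi\times D$ which is a smooth family of connected manifolds over $D\setminus\{0\}$. The smooth fibers $(M,\omega)$ are all symplectomorphic. We write $n$ for their complex dimension. A positive power of the monodromy on $H_*(M;\CC)$ is unipotent, and we denote its logarithm by $N$. We call the degeneration \emph{unbalanced} if for some $j\ge1$ the ranks of $N^j$ on $H_{even}$ and on $H_{odd}$ are different.

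A symplectic manifold of dimension $2n$ is \emph{strongly semipositive} if no class in $\pi_2$ has $\omega>0$ and $2-n\le c_1<0$. This includes all manifolds with $c_1=0$, all monotone manifolds and all manifolds of dimension four.

\begin{thm}\label{T:main}
Let $(M,\omega)$ be a strongly semipositive smooth fiber of an unbalanced degeneration. Then there are a constant $c>0$ and functions $F,G\in C^\infty(M)$ whose Hamiltonian flows satisfy
\[
 \big\|[\phi_F^t,\phi_G^t]\big\|\ \ge\ ct
\]
for an unbounded set of $t>0$. In particular, Hofer's norm is unbounded on commutators in $\Ham(M,\omega)$.
\end{thm}

The order of growth is optimal, since the left-hand side is at most $2t(\max F-\min F)$.

\begin{cor}\label{C:main}
The conclusion of Theorem~\ref{T:main} holds for the following manifolds.
\begin{enumerate}
\item[(a)] Smooth fibers with $c_1=0$ of maximal degenerations, that is, of degenerations with $N^n\ne0$.
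\item[(b)] Calabi--Yau threefolds with $b_1=0$ and monotone Fano threefolds which are smooth fibers of a degeneration whose monodromy on homology has infinite order.
\item[(c)] Irreducible hyperk\"ahler manifolds with $b_2\ge6$, with any K\"ahler form whose class is rational.
\end{enumerate}
\end{cor}

Part (a) is the class of Calabi--Yau manifolds with a large complex structure limit, the usual setting of mirror symmetry. Part (c) includes every polarized hyperk\"ahler manifold of a known deformation type. We do not answer the question for all closed symplectic manifolds. The method gives nothing when there is no monodromy, as for $\CC P^n$ or $S^2\times S^2$.

\medskip

Our main tool is the theorem below. It concerns \emph{multitwists}, a class of symplectomorphisms defined in Section~\ref{S:def} which contains the Dehn twists of surfaces. We write $L$ for the Lefschetz number.

\begin{thm}\label{T:twist}
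Let $\tau,\tau'$ be multitwists of a closed strongly semipositive manifold of dimension $2n$. Suppose that for some $m\ge1$
\[
 k^{-4n}\,\big|L\big((\tau^k\tau'^k)^m\big)\big|\longrightarrow\infty\qquad\text{as }k\to\infty .
\]
Then the conclusion of Theorem~\ref{T:main} holds.
\end{thm}

The proof counts long bars in Floer barcodes. The Lefschetz number forces many infinite bars. We replace the powers of $\tau$ and $\tau'$ one at a time by Hamiltonian flows, and show that a definite proportion of these bars survive as long finite bars. If commutators were short, we could then sort the resulting word into a product of just two flows. Such a product has only $O(k^{4n})$ long bars.

The replacement step requires an excision property for a symplectomorphism which equals the identity on an open set. Locality of Floer theory gives this only below a small energy $\delta$. We work in characteristic two, where taking a square doubles the energy range. This gives excision below energy $2^j\delta$ for the $2^j$-th iterate.

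Several ingredients are borrowed. The use of zero energy solutions to compare cones of continuation maps comes from Varolgunes \cite{Va}. The upper bound for the number of bars is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. The description of symplectic monodromy by torus rotations is due to McLean \cite{ML} and to Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP}; we include a proof of the version that we need.

\medskip

Section~\ref{S:def} sets up multitwists and Floer complexes. In Section~\ref{S:con} we construct the commutators of Theorem~\ref{T:twist}, and in Section~\ref{S:deg} we apply this to degenerations.

\section{Definitions}\label{S:def}

Let $(M^{2n},\omega)$ be closed, connected and strongly semipositive. We write $\phi_H^t$ for the flow of a Hamiltonian $H$ and put $\phi_H=\phi_H^1$. The Hofer norm $\|\phi\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all $H$ with $\phi_H=\phi$. It is invariant under conjugation by symplectomorphisms.

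A symplectomorphism $\tau$ is a \emph{multitwist} if there is a smooth $\tau$-invariant map $\Phi:M\to\RR^d$ with Poisson commuting components such that:
\begin{itemize}
\item every point of $\Phi(M)$ has a neighborhood $V\subset\RR^d$ such that $\tau=\phi_{f\circ\Phi}$ on $\Phi^{-1}(V)$ for some $f\in C^\infty(\RR^d)$;
\item for every $f\in C^\infty(\RR^d)$ we have $\|D\phi^t_{f\circ\Phi}\|_{C^0}=O(t)$ as $t\to\infty$.
\end{itemize}
We call $f\circ\Phi$ a \emph{function of $\Phi$}. The flows of such functions commute with each other and with $\tau$. Powers and symplectic conjugates of multitwists are multitwists.

\medskip

We use fixed point Floer cohomology over the valuation ring
\[
 \Lambda=\Big\{\sum a_iT^{\lambda_i}\ \Big|\ a_i\in\ZZ/2,\ \ 0\le\lambda_i\to\infty\Big\}.
\]
For a symplectomorphism $A$ with nondegenerate fixed points, $CF(A)$ is the free $\Lambda$-module generated by all of $\Fix(A)$. The differential and the maps below count pseudoholomorphic sections of symplectic fibrations with nonnegative curvature over punctured spheres. A section has weight $T^E$, where the \emph{topological energy} $E$ is the sum of its geometric energy and the integral of the curvature along it.

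We only use single fibrations and one-parameter families of them. For these, strong semipositivity excludes sphere bubbles for generic almost complex structures. We refer to \cite{DS,HS,Se1,MS} for the constructions and to \cite{Va} for the weights. The standard properties that we need are listed below. All maps appearing inside $CF$ are assumed nondegenerate, and $\simeq$ denotes chain homotopy.

\begin{enumerate}
\item[(F1)] $CF(A)$ is $\ZZ/2$-graded by the fixed point index. Its differential vanishes modulo the maximal ideal of $\Lambda$. Its homotopy type is invariant under conjugation of $A$.

\item[(F2)] A Hamiltonian $H\ge0$ gives a continuation map $c_H:CF(A)\to CF(\phi_HA)$. Up to homotopy, $c_H$ depends only on the homotopy class of the path $\{\phi^t_H\}$ and on the mean value of $H$. Composition corresponds to concatenation of paths, $c_0\simeq\id$, and $c_{H+a}\simeq T^ac_H$ for constants $a\ge0$.

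Suppose that $H$ is autonomous and that $\Fix(A)$ avoids the boundary of $\{H>0\}$. Then, modulo the maximal ideal, $c_H(x)=x$ if $H(x)=0$ and $c_H(x)=0$ otherwise. Indeed, the sections with $E=0$ are the constant ones in $\{H=0\}$.

\item[(F3)] For an arbitrary symplectomorphism $B$ and $R>0$ put
\[
 HF^R(B)=\varinjlim_{h<0}H\big(CF(\phi_hB)/T^R\big),
\]
where the negative perturbations $h$, viewed as functions on the mapping torus, increase to zero. Pairs of pants give an associative product $HF^R(B)\otimes HF^R(B')\to HF^R(BB')$. They also give, for $u\in HF^R(B)$, a homotopy class of chain maps
\[
 \mu_u:CF(A)/T^R\to CF(BA)/T^R .
\]
These operations are compatible with decreasing $R$. We have $\mu_{uv}\simeq\mu_u\mu_v$, and $\mu_uc_H\simeq c_H\mu_u$ if $H\ge0$ is autonomous and $B$-invariant.

\item[(F4)] For autonomous $H>0$, the count of planes gives the image of the unit $e_H\in HF^R(\phi_H)$. It satisfies $e_H^2=e_{2H}$ and $\mu_{e_H}\simeq c_H$.
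\end{enumerate}

A statement holds for \emph{generic} $A$ if it holds under finitely many conditions of the following kind: for a given symplectomorphism $X$, the fixed points of $XA$ are nondegenerate and avoid a given closed nowhere dense set. Such conditions are $C^\infty$-open and dense in every coset of $\Ham(M)$.

The next lemma is a Floer version of the Pontryagin square. It is the reason for working in characteristic two.

\begin{lem}\label{L:square}
If $u\in HF^R(B)$, then $u^2\in HF^R(B^2)$ is the reduction of a class in $HF^{2R}(B^2)$. Consequently, for $k=2^j$ the power $u^k$ is the reduction of a class in $HF^{kR}(B^k)$.
\end{lem}

\begin{proof}
Represent $u$ by a chain $x\in CF(A)$, where $A=\phi_hB$ and both $A$ and $A^2$ are nondegenerate. Then $dx=T^Ry$ with $dy=0$.

The product $\mu:CF(A)\otimes CF(A)\to CF(A^2)$ is homotopy commutative (compare \cite{Se2}). To see this, realize the pair of pants as a double cover of $\RR\times S^1$ with one branch point, and pull back the flat fibration with monodromy $A$. Moving the branch point once around $S^1$, with the parametrization of the output fixed, exchanges the two inputs. This family of flat fibrations gives a $\Lambda$-linear map $K$ with
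\[
 \mu(a\otimes b)+\mu(b\otimes a)=dK(a\otimes b)+Kd(a\otimes b).
\]
Put $z=\mu(x\otimes x)+T^RK(x\otimes y)$. Then $dz=T^{2R}K(y\otimes y)$, so $z$ is a cycle modulo $T^{2R}$. It represents $u^2$ modulo $T^R$. The second statement follows by induction on $j$.
\end{proof}

The homology of a finite free complex over $\Lambda$ or $\Lambda/T^R$ is a finite sum of modules $\Lambda$ and $\Lambda/T^\beta$, its \emph{bars} (see \cite{UZ}). For such a module $V$ let $\nu_S(V)$ be the minimal number of generators of $T^SV$. This is the number of bars of length greater than $S$. For a complex $C$ we put $\nu_S(C)=\nu_S(H(C))$, and we write
\[
 b_S(A)=\nu_S(CF(A)).
\]

Over a valuation ring, the number of generators does not increase when we pass to a quotient or to a finitely generated submodule. It follows that an exact sequence $U\to V\to W$ gives
\begin{equation}\label{E:exact}
 \nu_{S+S'}(V)\le\nu_S(U)+\nu_{S'}(W).
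\end{equation}
Indeed, $T^{S'}V$ lies in the span of $\nu_{S'}(W)$ elements and the image of $U$, and we multiply by $T^S$.

For a finite free complex $C$ over $\Lambda$ there are an injection $H(C)/T^R\to H(C/T^R)$ and an exact sequence $H(C)\to H(C/T^R)\to H(C)$. Hence
\begin{equation}\label{E:trunc}
 \nu_S(C)\le\nu_S(C/T^R)\quad\text{if }S<R,\qquad\qquad \nu_{2S}(C/T^R)\le2\nu_S(C).
\end{equation}

\begin{lem}\label{L:bars}
For nondegenerate symplectomorphisms the following hold.
\begin{enumerate}
\item[(i)] $|L(A)|\le b_S(A)$ for all $S$.
\item[(ii)] $b_{S+S'}(\phi A)\le b_S(A)$ if $\phi\in\Ham(M)$ and $\|\phi\|<S'$.
\item[(iii)] $b_1(A)\le C(1+\|DA\|_{C^0})^{2n}$, where $C$ does not depend on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1), the number of infinite bars is at least $|L(A)|$. This gives (i).

For (ii), choose $H$ of Hofer length less than $S'$ which generates $\phi$. Apply (F2) to $H_t-\min H_t$ and to the reversed path, normalized in the same way. We find that multiplication by $T^{S'}$ on $H(CF(\phi A))$ factors through $H(CF(A))$.

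Part (iii) is the Crofton argument of \cite{CGG}. Fix a family $\phi_z$ of Hamiltonian diffeomorphisms of norm less than $1$, parametrized by a small closed Euclidean ball, such that $z\mapsto\phi_z(x)$ is a submersion for every $x$. Consider the manifold $\{(z,x)\mid\phi_zA(x)=x\}$. Its projection to $M$ has fibers of bounded volume, and unit vectors of $M$ have lifts of length $O(1+\|DA\|)$. So its volume is $O((1+\|DA\|)^{2n})$, and this bounds $\int\#\Fix(\phi_zA)\,dz$. For almost every $z$ the map $\phi_zA$ is nondegenerate, and then (ii) gives $b_1(A)\le b_0(\phi_zA)\le\#\Fix(\phi_zA)$.
\end{proof}

\section{Construction}\label{S:con}

We begin with excision. Fix a symplectomorphism $\sigma$, a $\sigma$-invariant function $G\ge0$ and a regular value $a>0$ of $G$ such that:
\begin{itemize}
\item $\sigma$ is the identity near $\{G\le a\}$;
\item the flow of $G$ has no closed orbit of period at most $2$ on $\Sigma=\{G=a\}$.
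\end{itemize}
Put $B_\pm=\sigma^{\pm1}\phi_G$. These two maps commute and $B_-B_+=\phi_{2G}$.

\begin{lem}\label{L:unit}
There is $\delta>0$ such that for every $\varepsilon>0$ there are classes $u_\pm\in HF^\delta(B_\pm)$ with $u_-u_+=e_{2G+\varepsilon}$.
\end{lem}

\begin{proof}
We compare two sets of fibrations over the cylinder and the pair of pants. The first set is trivial. The second is flat with monodromies $\sigma^{\pm1}$. Since $G$ is $\sigma$-invariant, we can add to both the Hamiltonian term $G\alpha$. Here $\alpha=dt$ on the cylinder, while on the pair of pants $\alpha$ is a closed form equal to $dt,dt,2dt$ on the ends. We also use the trivial fibration over the plane, with $\alpha=\kappa(s)dt$ and $\kappa$ increasing from $0$ to $1$.

There are no generators in a fixed neighborhood of $\Sigma$, so the small negative perturbations in (F3) can be taken constant along the fibers there. The two sets of fibrations are identified over $\{G\le a\}$. We choose the same perturbations and almost complex structures on this part, and we keep all choices in a fixed $C^\infty$-bounded set.

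We claim that there is $\delta\in(0,a)$, independent of these choices, such that solutions of geometric energy less than $\delta$ do not meet $\Sigma$. Otherwise take a sequence of solutions which meet $\Sigma$ and whose energies tend to zero, and center them at the intersection points. No bubbling occurs, so a subsequence converges locally to a solution $w$ of zero geometric energy through a point of $\Sigma$. Near $\Sigma$ it satisfies $dw=X_G\otimes\alpha$, hence it stays in $\Sigma$. A circle in one of its ends is then a closed orbit of period $1$ or $2$ in $\Sigma$, a contradiction.

Modulo $T^\delta$ each Floer complex therefore splits into an inner part, generated in $\{G<a\}$, and an outer part. Products of inner chains are inner. The inner parts and their products are the same for the two sets of fibrations.

Represent $e_{G+\varepsilon/2}$ by counting planes for $H=G+\varepsilon/2+h$, where $-\varepsilon/2<h<0$. The curvature is $\kappa'H\,ds\wedge dt$. A plane contained in $\{G>a\}$ thus has topological energy at least $a$. So modulo $T^\delta$ this representative is an inner cycle. Regarded in the twisted complexes, the same cycle defines $u_+$ and $u_-$. Their product is $e_{G+\varepsilon/2}^2=e_{2G+\varepsilon}$.
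\end{proof}

The lemma remains true if we decrease $\delta$. Now let $\chi\ge0$ be a function such that $G=0$ near $\supp\chi$. Then $B_\pm$ are the identity near $\supp\chi$. Put
\[
 \cC(A)=\operatorname{Cone}\big(c_\chi:CF(A)\to CF(\phi_\chi A)\big).
\]

\begin{prop}\label{P:exc}
Let $k=2^j$ and $R=k\delta$. For generic $A$ there is a chain map
\[
 \Psi:\cC(A)/T^R\to\cC(B_+^kA)/T^R
\]
such that $T$ annihilates the homology of its cone.
\end{prop}

\begin{proof}
\underline{Step I:} We define $\Psi$. Consider the six complexes $CF(XA)$ and $CF(\phi_\chi XA)$, where $X$ is one of $\id$, $B_+^k$, $\phi_{2kG}$. Choose an integer $q\ge k$ so large that the following holds for $\eta=R/q$. Modulo $T^\eta$ the six differentials vanish, and the maps $c_\chi$ and $c_{2kG}$ between these complexes have the form described in (F2). Then choose $0<\varepsilon<1/(4q)$.

Take $u_\pm$ from Lemma~\ref{L:unit}, with $\varepsilon/k$ in place of $\varepsilon$. By Lemma~\ref{L:square}, the power $u_+^k$ is the reduction of a class $u\in HF^R(B_+^k)$. The maps $\mu_u$, together with a homotopy $\mu_uc_\chi\simeq c_\chi\mu_u$, define $\Psi$.

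Put $v=u_-^k\in HF^\delta(B_-^k)$. We have $\mu_{u_-}\mu_{u_+}\simeq c_{2G+\varepsilon/k}$, and this continuation map commutes with $\mu_{u_\pm}$ up to homotopy. Using this $k$ times we get
\begin{equation}\label{E:inverse}
 \mu_v\mu_u\simeq T^\varepsilon c_{2kG}\pmod{T^\delta}.
\end{equation}

\medskip

\underline{Step II:} We reduce modulo $T^\eta$, noting that $\eta\le\delta$. The six differentials vanish, so homotopic maps between these complexes are equal. For each of the three maps $X$ there is an exact sequence
\[
 0\to\coker c_\chi\to H\big(\cC(XA)/T^\eta\big)\to\ker c_\chi\to0 .
\]
By (F2) the outer terms are free over $\Lambda/T^\eta$. The kernel has the basis $\Fix(XA)\cap\{\chi>0\}$, and the cokernel has the basis $\Fix(\phi_\chi XA)\cap\{\chi>0\}$. These sets do not depend on $X$, because $X$ is the identity near $\supp\chi$. In these bases $c_{2kG}$ acts as the identity, again by (F2).

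Hence on each outer term $\mu_u$ is a square matrix. By \eqref{E:inverse} its kernel is annihilated by $T^\varepsilon$. A square matrix over $\Lambda/T^\eta$ has isomorphic kernel and cokernel, as one sees from its Smith normal form. So its cokernel is annihilated by $T^\varepsilon$ as well.

By the snake lemma, $T^{2\varepsilon}$ annihilates the kernel and the cokernel of the map induced by $\Psi$ on the middle terms. Therefore $T^{4\varepsilon}$ annihilates $H(\operatorname{Cone}(\Psi)/T^\eta)$.

\medskip

\underline{Step III:} The complex $\operatorname{Cone}(\Psi)$ is free over $\Lambda/T^{q\eta}$. The powers of $T^\eta$ filter it with $q$ successive quotients, each isomorphic to $\operatorname{Cone}(\Psi)/T^\eta$. So its homology is annihilated by $T^{4q\varepsilon}$, and $4q\varepsilon<1$.
\end{proof}

We can now replace a power of a multitwist by Hamiltonian flows.

\begin{prop}\label{P:letter}
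Let $\tau$ be a multitwist with associated map $\Phi$. There are constants $\delta>0$, $\lambda\ge1$ and a finite set $\mathcal P$ of functions of $\Phi$ with the following property. If $k=2^j$, $S\ge1$ and $\lambda S<k\delta$, then for generic $A$
\[
 b_{\lambda S}(\tau^kA)\ \le\ 2\sum_{P\in\mathcal P}b_S(\phi_P^kA).
\]
\end{prop}

Here we allow repetitions in $\mathcal P$.

\begin{proof}
Cover $\Phi(M)$ by open sets $V_1,\dots,V_r$ such that $\tau=\phi_{F_i}$ on $\Phi^{-1}(V_i)$, where $F_i$ is a function of $\Phi$. Put $\sigma_i=\tau\phi_{F_i}^{-1}$. Pull back a partition of unity with compact supports in the $V_i$ to get functions $\chi_1,\dots,\chi_r$ of $\Phi$.

For each $i$ choose a nonnegative function of $\Phi$ which vanishes near $\supp\chi_i$ and equals $1$ outside $\Phi^{-1}(V_i)$, and choose a regular value in $(0,1)$. After multiplying both by a small constant, we obtain a function $G_i$ and a value $a_i$ for which $(\sigma_i,G_i,a_i)$ satisfies the assumptions made at the beginning of this section. Take $\delta$ for which Lemma~\ref{L:unit} holds for all $i$. Put $\lambda=5r$, and let $\mathcal P$ consist of the $2r$ functions
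\[
 P_i=F_i-G_i+\delta(\chi_1+\dots+\chi_{i-1}),\qquad P_i'=P_i+\delta\chi_i .
\]

Let $R=k\delta$ and $C_i=CF(\phi_{R(\chi_1+\dots+\chi_i)}\tau^kA)$. Consider the continuation maps
\[
 C_0\to C_1\to\dots\to C_r=C_0 .
\]
The functions $\chi_i$ Poisson commute and add up to $1$, so the composition is homotopic to $T^R$ by (F2). Its cone is quasi-isomorphic to $C_0/T^R$, and it is an iterated extension of the cones $\cC_i'$ of the maps $C_{i-1}\to C_i$. By \eqref{E:exact} and \eqref{E:trunc},
\[
 b_{5rS}(\tau^kA)\le\nu_{5rS}(C_0/T^R)\le\sum_{i=1}^r\nu_{5S}(\cC'_i).
\]

Let $\cC_i$ be the cone of $c_{R\chi_i}:CF(\phi^k_{P_i}A)\to CF(\phi^k_{P_i'}A)$. We have
\[
 \phi_{R(\chi_1+\dots+\chi_{i-1})}\tau^k=(\sigma_i\phi_{G_i})^k\phi_{P_i}^k .
\]
So Proposition~\ref{P:exc}, with $\chi=R\chi_i$, gives a map $\cC_i/T^R\to\cC_i'/T^R$ whose cone has $\nu_1=0$. Using \eqref{E:exact}, \eqref{E:trunc} and $S\ge1$ we obtain
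\[
 \nu_{5S}(\cC_i')\le\nu_{5S}(\cC_i'/T^R)\le\nu_{4S}(\cC_i/T^R)\le2\nu_{2S}(\cC_i)
 \le 2b_S(\phi^k_{P_i}A)+2b_S(\phi^k_{P_i'}A).
\]
Summation over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:twist}]
Proposition~\ref{P:letter} gives finite sets $\mathcal P$ for $\tau$ and $\mathcal Q$ for $\tau'$. By increasing $\lambda$ and decreasing $\delta$ we may use the same constants for both. Let $k=2^j$ be large and put
\[
 S=\frac{k\delta}{2\lambda^{2m}} .
\]
Let $A$ be a generic Hamiltonian diffeomorphism with $\|DA\|_{C^0}\le2$. Below, $C$ denotes constants independent of $k$ and $A$.

\medskip

\underline{Step I:} We apply Proposition~\ref{P:letter} to each of the $2m$ powers in the word $(\tau^k\tau'^k)^mA$. Each time we first bring this power to the front by a conjugation. Every word which occurs contains $A$ exactly once, so all the required conditions hold for generic $A$. Together with Lemma~\ref{L:bars}(i) this gives
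\begin{equation}\label{E:lower}
 \big|L\big((\tau^k\tau'^k)^m\big)\big|\le b_{\lambda^{2m}S}\big((\tau^k\tau'^k)^mA\big)\le C\,b_S(f_1g_1\cdots f_mg_mA)
\end{equation}
for some $f_i\in\{\phi_P^k\mid P\in\mathcal P\}$ and $g_i\in\{\phi_Q^k\mid Q\in\mathcal Q\}$.

\medskip

\underline{Step II:} Suppose that
\begin{equation}\label{E:short}
 \big\|[\phi_P^k,\phi_Q^k]\big\|<\frac{S-1}{m^2}\qquad\text{for all }P\in\mathcal P,\ Q\in\mathcal Q .
\end{equation}
We can pass from $f_1g_1\cdots f_mg_m$ to $f_1\cdots f_m\,g_1\cdots g_m$ by fewer than $m^2$ transpositions of adjacent letters $g_i,f_l$. By bi-invariance, the Hofer distance between these two words is less than $S-1$.

The product $f_1\cdots f_m$ is the time-$k$ map of a sum of $m$ functions from $\mathcal P$. There are finitely many such sums, so its derivative is $O(k)$. The same holds for $g_1\cdots g_m$. Parts (ii) and (iii) of Lemma~\ref{L:bars} now give
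\[
 b_S(f_1g_1\cdots f_mg_mA)\le b_1(f_1\cdots f_m\,g_1\cdots g_mA)\le Ck^{4n}.
\]
For large $k$ this contradicts \eqref{E:lower} and the hypothesis of the theorem.

Hence \eqref{E:short} fails for every large $k=2^j$. Since $S$ is proportional to $k$, and some pair $(P,Q)$ occurs for infinitely many $j$, the theorem follows.
\end{proof}

\begin{rem}
The proof applies to every large power of two. So there is $c>0$ such that, for all large $t$, the Hofer ball of radius $t$ contains two elements whose commutator has norm at least $ct$. In particular, every asymptotic cone of $\Ham(M)$ is a non-abelian group.
\end{rem}

\begin{rem}
Semipositivity is used only to define Floer theory with coefficients in $\ZZ/2$. We expect that it can be removed by extending the integral theory of Bai and Xu \cite{BX} to non-Hamiltonian symplectomorphisms, but we do not prove this.
\end{rem}

\section{Degenerations}\label{S:deg}

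It remains to find multitwists with large Lefschetz numbers. The following proposition is a variant of the models in \cite{ML,FP}.

\begin{prop}\label{P:model}
Let $M$ be a smooth fiber of a degeneration. Then some positive power of the monodromy on $H_*(M;\CC)$ is induced by a multitwist of $(M,\omega)$.
\end{prop}

\begin{proof}
\underline{Step I:} We set up the model. After shrinking $D$ and blowing up centers in the central fiber, we may assume that $\cX$ is smooth and that the central fiber of $\pi:\cX\to D$ is a simple normal crossing divisor $\sum_{i=1}^dm_iE_i$. There is a K\"ahler form on $\cX$ which restricts to the original class on the smooth fibers. By Moser's theorem we may use it in place of $\omega$.

Let $s_i$ be the canonical section of $\mathcal O(E_i)$. The bundle $\bigotimes\mathcal O(E_i)^{m_i}$ has a trivialization in which $\prod s_i^{m_i}=\pi$. After rescaling $\pi$ we can choose Hermitian metrics with $|s_i|\le1$ and $\prod|s_i|^{m_i}=|\pi|$.

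Let $\mathcal T\to\cX$ be the torus bundle whose points are $(x,e_1,\dots,e_d)$, with $e_i$ a unit vector in $\mathcal O(E_i)_x$. Let $\xi_i$ generate the rotation of $e_i$ with period $2\pi$, and let $\alpha_i$ be the Chern connection form, with $\alpha_i(\xi_i)=1$. On $\mathcal T\times\RR^d$, with coordinates $w_i$ on the second factor, put
\[
 \Omega=\omega-\varepsilon\sum d(w_i\alpha_i),\qquad \theta=\arg\prod e_i^{m_i},\qquad W=\sum m_iw_i .
\]
Then $\iota_{\xi_i}\Omega=\varepsilon\,dw_i$ and $d\theta(\xi_i)=m_i$.

Fix $0<c<1/\sum m_i$ and a cutoff function $\beta:\RR\to[0,1]$ which equals $1$ on $(-\infty,c/2]$ and $0$ on $[c,\infty)$. For $p\in[0,1]$ and large $\ell$ define
\begin{gather*}
 a_p(w)=e^{-\ell w}\big(1-p+p\beta(w)\big),\\
 Z_p=\big\{(x,e,w)\ \big|\ c<\max w_i<2,\ \ s_i(x)=a_p(w_i)e_i\text{ for all }i\big\}.
\end{gather*}
On $Z_p$ we have $w_i\ge0$ and $|\pi|\le e^{-c\ell}$.

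\medskip

\underline{Step II:} We claim that, for $\varepsilon$ small and then $\ell$ large, the $Z_p$ form a smooth family of manifolds on which $\Omega^{n+1}$ and $\Omega^n\wedge d\theta\wedge dW$ are volume forms of the same sign.

Cover the central fiber by finitely many small holomorphic charts $(z_I,z')$, such that $E_i=\{z_i=0\}$ for $i\in I$ and the other components avoid the closure of the chart. For $i\in I$ choose a unit frame of $\mathcal O(E_i)$ in which $s_i=\zeta_i$ is $z_i$ times a positive smooth function, and write $e_i=\exp(\sqrt{-1}\,\theta_i)$. Then $(\zeta_I,z')$ are smooth coordinates.

For $j\notin I$ the norm $|s_j|$ is bounded below. So on $Z_p$ we have $w_j=-\ell^{-1}\log|s_j|$ and $e_j=s_j/|s_j|$, and these are smooth functions of $x$. Hence $Z_p$ is a manifold with coordinates $(w_I,\theta_I,z')$, and its projection to $\cX$ is given by
\[
 \zeta_i=a_p(w_i)\exp(\sqrt{-1}\,\theta_i).
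\]

This projection has $C^1$-norm $O(\ell)$. It differs from the projection for $p=0$ by $O(\ell e^{-c\ell/2})$ in $C^1$. The forms $\omega$, $\alpha_i-d\theta_i$ for $i\in I$, $\alpha_j$ for $j\notin I$, and $d\theta-\sum_Im_i\,d\theta_i$ are pulled back from fixed smooth forms on the chart. So in our coordinates the coefficients of the two top forms differ from their values for $p=0$ by $O(\ell^Ce^{-c\ell/2})$. It is therefore enough to show that for $p=0$ these coefficients have the same sign and are bounded below in absolute value by a negative power of $\ell$.

The manifold $Z_0$ is an open subset of $\cX\setminus\pi^{-1}(0)$. Put $y_i=\log|s_i|$, and normalize $d^c$ by $d^c\log|z|=d\arg z$. On $Z_0$ we have $w_i=-y_i/\ell$ and $\alpha_i=d^cy_i$, so
\[
 \Omega=\omega-\varepsilon\sum w_i\,dd^cy_i+\frac\varepsilon\ell\sum dy_i\wedge d^cy_i .
\]
The forms $dd^cy_i$ extend smoothly to $\cX$, and $0\le w_i\le2$. Thus for small $\varepsilon$, independent of $\ell$, the first two terms together are at least $\omega/2$. So $\Omega$ is K\"ahler. In each chart it is bounded below by $\mathrm{const}/\ell$ times the metric
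\[
 \sum_{i\in I}|dz_i/z_i|^2+|dz'|^2 ,
\]
which is comparable to $\sum_I(\ell^2dw_i^2+d\theta_i^2)+|dz'|^2$. Finally,
\[
 d\theta\wedge dW=\ell^{-1}\,d\log|\pi|\wedge d^c\log|\pi| ,
\]
and the norm of $d\pi/\pi$ in this metric is bounded below. Hence both top forms are positive for the complex orientation and satisfy the required lower bound.

\medskip

\underline{Step III:} We deform the mapping torus of the monodromy. The part of $Z_1$ where $w_i>c$ is invariant under $\xi_i$, since there the $i$-th equation reads $s_i(x)=0$. On this part we contract $d\theta\wedge\Omega^{n+1}=0$ with $\xi_i$ and get
\begin{equation}\label{E:sign}
 (n+1)\,\varepsilon\;\Omega^n\wedge d\theta\wedge dw_i=m_i\,\Omega^{n+1}.
\end{equation}
Choose a smooth function $\rho$ on $[0,\infty)$ with $\rho=0$ on $[0,c]$, with $\rho'>0$ on $(c,\infty)$, and with $\rho(w)\le w$, where equality holds for $w\ge1$. Put $W'=\sum m_i\rho(w_i)$. Consider first the hypersurfaces $\{W=1\}\subset Z_p$, and then the hypersurfaces $\{(1-p)W+pW'=1\}\subset Z_1$, where $p\in[0,1]$.

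On each of them $1/\sum m_i\le\max w_i\le1$, so they are compact. By Step II and \eqref{E:sign} they are smooth, and $\theta$ fibers them over the circle with $\Omega$-symplectic fibers.

The first hypersurface is $\{|\pi|=e^{-\ell}\}$. On its fibers $\Omega$ is a K\"ahler form in the class of $\omega$. The last hypersurface is $Y=\{W'=1\}\subset Z_1$. As $\Omega$ is closed, its class on the fibers does not change during the deformation. By Moser's theorem we may identify $(M,\omega)$ with a fiber of $Y$, and the monodromy of $Y$ acts on homology as that of the degeneration.

\medskip

\underline{Step IV:} The vector field
\[
 v=\frac{\sum m_i\rho'(w_i)\,\xi_i}{\sum m_i^2\rho'(w_i)}
\]
is tangent to $Y$, lies in the kernel of $\Omega|_Y$, and satisfies $d\theta(v)=1$. Its time-$2\pi$ map $\tau$ is therefore a symplectomorphism of $M$ which represents the monodromy. It preserves $\Phi=(\rho(w_1),\dots,\rho(w_d))$.

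On $M\cap\{w_i>c\}$ the field $m_iv-\xi_i$ is tangent to $M$, and its contraction with $\Omega$ is $-\varepsilon\,dw_i$. So, with the convention $\iota_{X_H}\omega=-dH$, it is the Hamiltonian vector field of $\varepsilon w_i$. Let $q$ be a common multiple of the $m_i$. Since $v$ and $\xi_i$ commute, on $\{\Phi_i>0\}$ the map $\tau^q$ is the time-one map of $(2\pi q\varepsilon/m_i)\,\rho^{-1}(\Phi_i)$. These open sets cover $M$.

The same formula shows that the Hamiltonian vector field of any function of $\Phi$ has the form $\sum h_i(w)\xi_i$ with smooth $h_i$. Its flow preserves $w$, so the components of $\Phi$ Poisson commute. This flow rotates $e_i$ by the angle $t\,h_i(w)$, so its derivative is $O(t)$. Thus $\tau^q$ is a multitwist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:model}, after replacing $N$ by a positive multiple, there is a multitwist $\tau$ which acts on homology as $e^N$.

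The degeneration gives a holomorphic map from $D$ to the Hilbert scheme of $\Pi$. Take the Zariski closure of its image, and remove the singular locus and the points which correspond to singular members. We obtain a connected quasi-projective manifold which carries a smooth projective family and contains the image of a small punctured disc. Let $\Gamma$ be the monodromy group of this family on $H_*(M;\CC)$. It contains $e^N$. By parallel transport with respect to $\omega$, each of its elements is induced by a symplectomorphism of $M$.

By Deligne's theorem \cite[4.2.6]{De}, the monodromy representation of a smooth projective family over a quasi-projective manifold is semisimple. So the Zariski closure $\mathbf G$ of $\Gamma$ is reductive. The Jacobson--Morozov theorem gives a homomorphism $\varrho:SL_2(\CC)\to\mathbf G$ which takes $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $e^N$.

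Write $\operatorname{str}$ for the trace on $H_{even}$ minus the trace on $H_{odd}$. Then $\operatorname{str}\varrho(g)$ is a polynomial in $\operatorname{tr}g$. As the degeneration is unbalanced, some nontrivial irreducible representation of $SL_2$ has different multiplicities in $H_{even}$ and $H_{odd}$. So this polynomial is not constant.

The matrix $U'=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ is conjugate to $U$, and $\operatorname{tr}(U^kU'^k)=2-k^2$. Put $m=2n+1$. It follows that for some $\gamma\in\mathbf G$ the polynomial
\[
 k\longmapsto\operatorname{str}\big((e^{kN}\gamma e^{kN}\gamma^{-1})^m\big)
\]
has degree at least $2m>4n$. Its coefficients are regular functions of $\gamma$. By Zariski density, the same is true for some $\gamma\in\Gamma$. Let $\tau'$ be the conjugate of $\tau$ by a symplectomorphism which induces this $\gamma$. The polynomial is then $L((\tau^k\tau'^k)^m)$, and Theorem~\ref{T:twist} applies.
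\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
All these manifolds are strongly semipositive, so we only need unbalanced degenerations.

(a) By the monodromy theorem \cite{Sc}, $N^{j+1}=0$ on $H_j$. Together with Poincar\'e duality this shows that $N^n$ vanishes outside the middle degree. So $N^n\ne0$ implies that the degeneration is unbalanced.

(b) Here $h^{2,0}=0$. By the Hodge--Riemann relations, the monodromy on $H^2$ preserves a definite form. It also preserves a lattice, so it has finite order. By duality $N$ vanishes on all of $H_{even}$, while $N\ne0$.

(c) By rescaling and Moser's theorem, we may assume that $M$ is embedded in a projective space by a high power of the polarization and carries the Fubini--Study form. We find a maximal degeneration as in Soldatenkov \cite[Section 4]{So}.

The lattice $[\omega]^\perp\subset H^2(M;\ZZ)$, with the Beauville--Bogomolov form, has signature $(2,b_2-3)$ and rank at least $5$. By Meyer's theorem it contains an isotropic vector. So the Baily--Borel compactification of the corresponding arithmetic quotient of the period domain has a zero-dimensional cusp.

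Take the component of the Hilbert scheme through $M$, restrict to smooth members, and pass to a finite cover with level structure. Its period map is algebraic by Borel's theorem \cite{Bo} and dominant by the local Torelli theorem. Hence there is an algebraic curve in this base with a puncture at which the periods tend to such a cusp. This gives a degeneration whose smooth fibers are symplectomorphic to $M$.

By the nilpotent orbit theorem \cite{Sc}, if $N^2$ vanished on $H^2$, the periods would tend to an interior point or to a one-dimensional boundary component. So $N^2\ne0$ on $H^2$. The product map $\operatorname{Sym}^{n/2}H^2\to H^n$ is injective \cite{Ve}. Hence $N^n\ne0$, and (a) applies.
\end{proof}

\begin{thebibliography}{CGG}

\bibitem[AG]{AG} D. Alvarez-Gavela, V. Kaminker, A. Kislev, K. Kliakhandler, A. Pavlichenko, L. Rigolli, D. Rosen, O. Shabtai, B. Stevenson and J. Zhang, \emph{Embeddings of free groups into asymptotic cones of Hamiltonian diffeomorphisms}, arXiv:1602.05842.

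\bibitem[BX]{BX} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[Ch]{Ch} A. Chor, \emph{Eggbeater dynamics on symplectic surfaces of genus 2 and 3}, arXiv:2012.08930.

\bibitem[CGG]{CGG} E. \c{C}ineli, V. Ginzburg and B. G\"urel, \emph{Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective}, arXiv:2111.03983.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DS]{DS} S. Dostoglou and D. Salamon, \emph{Self-dual instantons and holomorphic curves}, Ann. of Math. 139 (1994).

\bibitem[FP]{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, arXiv:2204.07007; \emph{Fibrations by Lagrangian tori for maximal Calabi--Yau degenerations and beyond}, arXiv:2312.13248.

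\bibitem[HS]{HS} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, The Floer memorial volume, Birkh\"auser, 1995.

\bibitem[Kh]{Kh} M. Khanevsky, \emph{Hamiltonian commutators with large Hofer norm}, arXiv:1409.7420.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem[ML]{ML} M. McLean, \emph{Floer cohomology, multiplicity and the log canonical threshold}, Geom. Topol. 23 (2019).

\bibitem[PS]{PS} L. Polterovich and E. Shelukhin, \emph{The space of equators has infinite Hofer's diameter}, arXiv:2610.31940.

\bibitem[Sc]{Sc} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Se1]{Se1} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

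\bibitem[Se2]{Se2} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).

\bibitem[So]{So} A. Soldatenkov, \emph{Limit mixed Hodge structures of hyperk\"ahler manifolds}, arXiv:1807.04030.

\bibitem[UZ]{UZ} M. Usher and J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. 20 (2016).

\bibitem[Va]{Va} U. Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. 25 (2021).

\bibitem[Ve]{Ve} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem[Wa]{Wa} Z. W. Wang, \emph{Complexity of Hofer's geometry in higher dimensional manifolds}, arXiv:2512.10503.

\end{thebibliography}

\end{document}
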